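\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf\large A TELESCOPING PROOF OF THE INDEX THEOREM FOR THE GAUGE INVARIANT KMS STATE ON CUNTZ ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.3in

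\centerline{\bf Abstract}
We give a short proof of the theorem of Carey, Phillips and Rennie which computes the spectral flow of a modular unitary over a Cuntz algebra by a twisted residue cocycle. The proof rests on one bilinear identity, which on homogeneous elements is a telescoping sum. It uses no integral formula for spectral flow and no structure theory of modular unitaries. The same identity shows that the hypotheses on eta invariants and kernels in the original statement always hold.

\tableofcontents
\setlength{\parskip}{.3cm}

\section{Introduction}

In this paper we reprove the main theorem of Carey, Phillips and Rennie, \cite[Theorem 5.5]{CPR}. Let $\psi$ be the KMS state for the gauge action on the Cuntz algebra $O_n$, and let $\D$ be the generator of that action on the GNS space. In \cite{CPR} these data are used to build a weight $\tau_\Delta$, whose restriction $\widehat\tau$ to the operators commuting with $\D$ is a trace. The theorem concerns a modular unitary $u$ for which certain eta and kernel corrections vanish. It states that the $\widehat\tau$-spectral flow from $\D$ to $u\D u^*$ is given by a residue, by a Dixmier trace and by $\psi(u[\D,u^*])$, and that the residue defines a twisted cocycle.

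The original proof begins with the heat kernel formula for spectral flow of \cite{CP}, converts it to a finitely summable formula by a Laplace transform, and extracts the residue using a trace norm estimate from \cite{CPS}. The closest later work is that of Carey, Neshveyev, Nest and Rennie \cite{CNNR} on general circle actions. They show that the homogeneous components of a modular partial isometry are again partial isometries, and use this decomposition to express the spectral flow through an equivariant spectral flow. They also prove a residue formula with an eta term. For actions with full spectral subspaces, which include the gauge action on $O_n$, they obtain the value $\psi(u[\D,u^*])$ with no hypothesis on correction terms, \cite[Theorem 1.4(i)]{CNNR}. So the unconditional statement is theirs, and our contribution is the proof.

{\bf The idea is to replace the pair $(u,u^*)$ by two unrelated elements of the algebra.} With $P$ the non-negative spectral projection of $\D$, we show that
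\begin{equation}\label{key}
\tau_\Delta(a_0[P,a_1])=\psi(a_0[\D,a_1])
\end{equation}
for all polynomials $a_0,a_1$ in the generators and their adjoints. By linearity one may take $a_1$ homogeneous of degree $j$, and then both sides are $j\psi(a_0a_1)$. For $(a_0,a_1)=(u,u^*)$ the left side is $\widehat\tau(uPu^*-P)$, which is the spectral flow directly from its definition. Thus no correction terms arise, and we need to know nothing about the homogeneous components of $u$.

The model for \eqref{key} is the classical formula $\Tr(f_0[P,f_1])=\frac1{2\pi i}\int f_0\,df_1$ for trigonometric polynomials, see \cite{C}. Counting the eigenspaces displaced by a single homogeneous partial isometry appears in \cite[Corollary 5.7]{CPR} and in \cite{CNNR}. Twisted Chern characters built from commutators with $P$, and their index pairings, are developed in much greater generality by Kaad \cite{K}, who compares his pairing with that of \cite{CNNR}, and by Rennie, Sitarz and Yamashita \cite{RSY}. We use no result of these papers.

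Section 2 recalls definitions, and Section 3 constructs the objects appearing in the theorem. The proof itself consists of Lemmas \ref{split} and \ref{flow}, Proposition \ref{telescope}, and the evaluations in Theorem \ref{main}.

\section{Some background}

\subsection{Spectral flow and Dixmier traces}

Let $\cm$ be a von Neumann algebra on $\HH$ with a faithful normal semifinite trace $\phi$. The $\phi$-compact operators form the norm closed ideal $\mathcal K$ generated by the projections of finite trace. Suppose that $\D$ is self-adjoint, affiliated to $\cm$, and has resolvent in $\mathcal K$. For $h=h^*\in\cm$ put $Q_t=\chi(\D+th)$, where $\chi$ is the characteristic function of $[0,\infty)$.

We use Phillips' definition of spectral flow, \cite{Ph}, \cite[Section 4]{BCPRSW}, which is the one underlying \cite{CPR}. Take any partition $0=t_0<\dots<t_l=1$ such that on each subinterval the images of the $Q_t$ in $\cm/\mathcal K$ are at distance less than $1/2$ from one another. Then
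$$sf_\phi(\D,\D+h)=\sum_{i=1}^l\Ind(Q_{t_{i-1}}Q_{t_i}),$$
where $\Ind(QQ')=\phi(Q'\wedge(1-Q))-\phi(Q\wedge(1-Q'))$ is the index of $QQ':Q'\HH\to Q\HH$.

If $Q_t-Q_0\in\mathcal K$ for all $t$ we may take $l=1$. If in addition $Q_0$ and $Q_1$ commute, the definition reads
\begin{equation}\label{sfdef}
sf_\phi(\D,\D+h)=\phi(Q_1-Q_1Q_0)-\phi(Q_0-Q_0Q_1)=\phi(Q_1-Q_0).
\end{equation}

Write $\mu_s(T)$ for the generalised singular values of $T\in\cm$, that is, the decreasing rearrangement of $|T|$ with respect to $\phi$. The ideal $\LL^{(1,\infty)}(\cm,\phi)$ consists of those $T$ for which
$$F_T(t)=\frac1{\log(1+t)}\int_0^t\mu_s(T)\,ds$$
is bounded. A {\bf Dixmier trace} $\phi_\omega$ is a linear functional on this ideal whose value at $T\geq0$ is a generalised limit $\omega(F_T)$ as $t\to\infty$, \cite{C,CPS}. In particular $\phi_\omega(T)=\lim_{t\to\infty}F_T(t)$ whenever $T\ge0$ and this limit exists.

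\subsection{The Cuntz algebras and the KMS state}

Fix $n\geq2$. The algebra $O_n$ of \cite{Cu} has generators $S_1,\dots,S_n$ with $S_i^*S_j=\delta_{ij}$ and $\sum_iS_iS_i^*=1$. For a word $\mu$ of length $|\mu|\geq 0$ let $S_\mu$ be the corresponding product of generators and $P_\mu=S_\mu S_\mu^*$. The monomials $S_\mu S_\nu^*$ span a dense $*$-subalgebra $O_{nc}$.

To treat matrices from the outset, fix $r\geq1$, put $\A=O_{nc}\otimes M_r(\C)$, and write $S_\mu$ also for $S_\mu\otimes1$. The gauge action gives a grading $\A=\bigoplus_{k\in\Z}\A_k$ in which $S_\mu S_\nu^*\otimes m$ has degree $|\mu|-|\nu|$. The algebra $\A_0$ is an increasing union of matrix algebras, and so is spanned by its projections. We define an automorphism $\s$ and a derivation $\p$ of $\A$ by
$$\s(a)=n^ka,\qquad \p(a)=ka,\qquad a\in\A_k.$$
They commute, and $\A_0$ is both the fixed point algebra of $\s$ and the kernel of $\p$.

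Let $\Phi:\A\to\A_0$ take the component of degree zero, and let $\tau$ be the trace on $\A_0$ with $\tau(1)=r$. Then $\psi=\tau\circ\Phi$ is the gauge invariant KMS state tensored with the matrix trace. It is a faithful positive functional, and
$$\psi(S_\mu S_\nu^*\otimes m)=\delta_{\mu,\nu}\,n^{-|\mu|}\Tr(m).$$
The KMS condition takes the form
\begin{equation}\label{kms}
\psi(xy)=\psi(\s(y)x),\qquad x,y\in\A.
\end{equation}
To check it, note that $\psi(S_ixS_j^*)=n^{-1}\delta_{ij}\psi(x)$, whence $\psi(S_ix)=\sum_j\psi(S_ixS_jS_j^*)=n^{-1}\psi(xS_i)$. This is \eqref{kms} for $y=S_i$, and complex conjugation gives it for $y=S_i^*$. It is clear for scalar matrices $y$, and the $y$ for which it holds for all $x$ form an algebra.

\section{The modular spectral triple}

Let $\HH$ be the completion of $\A$ for $\la x,y\ra=\psi(x^*y)$, with $\A$ acting by left multiplication. The subspaces $\A_k$ are mutually orthogonal. Let $\Phi_k$ be the projection onto the closure of $\A_k$, and set
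$$\D=\sum_{k\in\Z}k\Phi_k,\qquad \Delta=n^{-\D},\qquad P=\chi(\D).$$
For $a\in\A_j$ we have $a\Phi_k=\Phi_{k+j}a$. Hence $\A$ preserves the domain of $\D$, we have $[\D,a]=\p(a)$, and for every bounded function $g$ on $\Z$
\begin{equation}\label{shift}
g(\D)\,a=a\,g(\D+j),\qquad a\in\A_j.
\end{equation}

Define finite sets $W_k\subset\A_k$ by
$$W_k=\{S_\mu:|\mu|=k\}\quad(k\geq0),\qquad W_k=\{n^{k/2}S_\mu^*:|\mu|=-k\}\quad(k<0).$$
The Cuntz relations give
\begin{equation}\label{frame}
\sum_{w\in W_k}ww^*=1,\qquad \sum_{w\in W_k}w^*w=n^k.
\end{equation}

As in \cite{CPR}, let $\cn$ be the von Neumann algebra generated by the operators $\Theta_{x,y}=x\Phi_0y^*$, $x,y\in\A$. For $y\in\A_k$ we have $\Theta_{x,y}=xy^*\Phi_k$, and so $a\Phi_k=\sum_{w\in W_k}\Theta_{aw,w}$ for $a\in\A$. Thus $\cn$ is the ultraweak closure of the $*$-algebra spanned by the operators $a\Phi_k$, and it contains $\A$ and all the $\Phi_k$. Let $\cm=\bigoplus_k\Phi_k\cn\Phi_k$ be the algebra of elements of $\cn$ commuting with every $\Phi_k$. Then $\A_0\subset\cm$, and the projections $\Phi_k$ and $P$ are {\bf central} in $\cm$.

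\begin{defn}\label{weight}
For $T\in\cn$ put
$$\psi_k(T)=n^{-k}\sum_{w\in W_k}\la w,Tw\ra,\qquad \tau_\Delta(T)=\sum_{k\in\Z}\psi_k(T),$$
the latter whenever $T\geq0$ or the series converges absolutely. We write $\widehat\tau$ for the restriction of $\tau_\Delta$ to $\cm$.
\end{defn}

{\bf Remark}. These are the functionals of \cite[Section 3]{CPR}, tensored with the matrix trace. Indeed the trace $\tilde\tau$ is defined there by the sum $\sum_k\sum_{w\in W_k}\la w,Tw\ra$, and $\tau_\Delta$ is obtained by inserting $\Delta$, which multiplies the $k$-th term by $n^{-k}$.

\begin{lemma}[cf.\ {\cite[Lemma 3.11]{CPR}}]\label{split}
For $a\in\A$ and $k\in\Z$ we have $\psi_k(a)=\psi(a)$. Consequently, for $g\in\ell^1(\Z)$,
$$\tau_\Delta(a\,g(\D))=\psi(a)\sum_{k\in\Z}g(k).$$
\end{lemma}

\begin{proof}
By \eqref{kms} and \eqref{frame},
$$\psi_k(a)=n^{-k}\sum_{w\in W_k}\psi(w^*aw)=\sum_{w\in W_k}\psi(ww^*a)=\psi(a).$$
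As $g(\D)w=g(k)w$ for $w\in W_k$, we get $\psi_k(a\,g(\D))=g(k)\psi(a)$. Now sum over $k$.
\end{proof}

The next lemma serves only to show that the definitions of Section 2 apply.

\begin{lemma}\label{trace}
The weight $\widehat\tau$ is a faithful normal semifinite trace on $\cm$, with $\widehat\tau(\Phi_k)=r$ for all $k$. In particular $\D$ has $\widehat\tau$-compact resolvent.
\end{lemma}

\begin{proof}
On the summand $\Phi_k\cn\Phi_k$ the weight $\widehat\tau$ is the normal positive functional $\psi_k$, so it suffices to see that this is a faithful trace there. Since $\Phi_ka\Phi_k=\Phi(a)\Phi_k$, the algebra $\A_0\Phi_k$ is ultraweakly dense in the summand. On it $\psi_k(f\Phi_k)=\tau(f)$ by Lemma \ref{split}. Hence $\psi_k(\Phi_k)=r$, and $\psi_k$ is a trace on the summand by normality.

Suppose $T\in\Phi_k\cn\Phi_k$ and $\psi_k(T^*T)=0$. For $f\in\A_0$ the trace property gives $\psi_k(f^*T^*Tf)\le\|f\|^2\psi_k(T^*T)=0$, so $Tfw=0$ for all $w\in W_k$. By \eqref{frame} each $x\in\A_k$ equals $n^{-k}\sum_w(xw^*)w$, with $xw^*\in\A_0$. Therefore $T=0$.
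\end{proof}

The triple $(\A,\HH,\D)$, together with $(\cn,\tau_\Delta)$, is the {\bf modular spectral triple} of \cite{CPR}.

\section{Modular unitaries}

\begin{defn}[\cite{CPR}]
A unitary $u\in\A$ is {\bf modular} if $u^*\s(u)$ and $u\s(u^*)$ belong to $\A_0$.
\end{defn}

We use this condition just once, to place the path from $\D$ to $u\D u^*$ in the setting of Section 2. That calculation, which opens the next proof, is the one in \cite[Lemma 5.2]{CPR}.

\begin{lemma}\label{flow}
If $u$ is a modular unitary then $h=u[\D,u^*]$ lies in $\A_0$, the operator $u\D u^*=\D+h$ is affiliated to $\cm$, and
$$sf_{\widehat\tau}(\D,u\D u^*)=\widehat\tau(uPu^*-P)=\tau_\Delta(u[P,u^*]).$$
\end{lemma}

\begin{proof}
Put $f=u^*\s(u)\in\A_0$, so that $\s(u)=uf$ and $f\s(u^*)=u^*$. Since $\p(f)=0$,
$$\s(h)=uf\,\p(\s(u^*))=u\,\p(f\s(u^*))=h.$$
Thus $h\in\A_0\subset\cm$, and $h$ is self-adjoint because $u\D u^*=\D+h$.

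For $t\in[0,1]$ the operator $\D+th$ acts on $\Phi_k\HH$ as $k+th$, which is invertible with the sign of $k$ once $|k|>\|h\|$. So $\chi(\D+th)-P$ is supported under $\sum_{|k|\leq\|h\|}\Phi_k$, a projection of finite trace. Being central in $\cm$, the projection $P$ commutes with $\chi(\D+h)=uPu^*$. Now apply \eqref{sfdef}.
\end{proof}

\section{The $\LL^{(1,\infty)}$ local index formula}

\subsection{A telescoping identity}

\begin{prop}\label{telescope}
Let $g:\Z\to\C$ be constant for large positive $k$ and for large negative $k$, with values $g(+\infty)$ and $g(-\infty)$ respectively. Then for all $a_0,a_1\in\A$
$$\tau_\Delta(a_0[g(\D),a_1])=\big(g(+\infty)-g(-\infty)\big)\,\psi(a_0[\D,a_1]).$$
\end{prop}

\begin{proof}
By linearity we may assume $a_1\in\A_j$, so that $[\D,a_1]=ja_1$. By \eqref{shift},
$$a_0[g(\D),a_1]=a_0a_1\big(g(\D+j)-g(\D)\big).$$
The function $k\mapsto g(k+j)-g(k)$ has finite support, and its sum telescopes to $j(g(+\infty)-g(-\infty))$. Lemma \ref{split} finishes the proof.
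\end{proof}

The choice $g=\chi$ gives \eqref{key}.

\subsection{The index theorem for the Cuntz algebras}

Let $\theta$ be a $\s$-invariant bilinear functional on $\A$ with $\theta(a,1)=0$ for all $a$. It is a {\bf $\s$-twisted $b,B$-cocycle} if both of the following vanish identically:
\begin{align*}
(B^\s\theta)(a_0)&=\theta(1,a_0),\\
(b^\s\theta)(a_0,a_1,a_2)&=\theta(a_0a_1,a_2)-\theta(a_0,a_1a_2)+\theta(\s(a_2)a_0,a_1).
\end{align*}

\begin{thm}\label{main}
Let $(\A,\HH,\D)$ be the modular spectral triple of $\A=O_{nc}\otimes M_r(\C)$. Then $(1+\D^2)^{-1/2}\in\LL^{(1,\infty)}(\cm,\widehat\tau)$, and for every modular unitary $u\in\A$ and every Dixmier trace $\widehat\tau_\omega$ associated to $\widehat\tau$,
\begin{align*}
sf_{\widehat\tau}(\D,u\D u^*)&=\frac12\lim_{s\to1^+}(s-1)\,\widehat\tau\big(u[\D,u^*](1+\D^2)^{-s/2}\big)\\
&=\frac12\,\widehat\tau_\omega\big(u[\D,u^*](1+\D^2)^{-1/2}\big)=\tau\circ\Phi(u[\D,u^*]).
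\end{align*}
Moreover the limit
$$\theta(a_0,a_1)=\frac12\lim_{s\to1^+}(s-1)\,\tau_\Delta\big(a_0[\D,a_1](1+\D^2)^{-s/2}\big)$$
exists for all $a_0,a_1\in\A$, equals $\psi(a_0[\D,a_1])$, and defines a $\s$-twisted $b,B$-cocycle.
\end{thm}

\begin{proof}
{\it The spectral flow.} By Lemma \ref{flow} and Proposition \ref{telescope} with $g=\chi$,
$$sf_{\widehat\tau}(\D,u\D u^*)=\tau_\Delta(u[P,u^*])=\psi(u[\D,u^*])=\tau\circ\Phi(u[\D,u^*]).$$

{\it The residue.} For $s>1$, Lemma \ref{split} gives
$$\tau_\Delta\big(a_0[\D,a_1](1+\D^2)^{-s/2}\big)=\psi(a_0[\D,a_1])\sum_{k\in\Z}(1+k^2)^{-s/2}.$$
The sum lies between $2\zeta(s)-1$ and $2\zeta(s)+1$, and $(s-1)\zeta(s)\to1$. Hence $\theta(a_0,a_1)=\psi(a_0[\D,a_1])$. For $(a_0,a_1)=(u,u^*)$ the operator on the left is a trace class element of $\cm$, so $\tau_\Delta$ may be written as $\widehat\tau$.

{\it The Dixmier trace.} Let $e\in\A_0$ be a nonzero projection, $c=\psi(e)$, and
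$$T=e(1+\D^2)^{-1/2}=\sum_k(1+k^2)^{-1/2}e\Phi_k.$$
The projections $e\Phi_k$ are mutually orthogonal and each has trace $c$ by Lemma \ref{split}. Therefore
$$\int_0^{(2N+1)c}\mu_s(T)\,ds=c\sum_{|k|\leq N}(1+k^2)^{-1/2}=2c\log N+O(1).$$
As the integral increases with its upper limit, $F_T(t)\to2c$. So $T\in\LL^{(1,\infty)}(\cm,\widehat\tau)$ and $\widehat\tau_\omega(T)=2\psi(e)$. By linearity both conclusions hold with $e$ replaced by any element of $\A_0$, in particular by $1$ and by $u[\D,u^*]$.

{\it The cocycle.} We have $\theta(a_0,a_1)=\psi(a_0\p(a_1))$. This vanishes for $a_1=1$, and it is $\s$-invariant since $\psi\circ\s=\psi$ and $\s\p=\p\s$. Since $\p(a_0)$ has no component of degree zero, $(B^\s\theta)(a_0)=\psi(\p(a_0))=0$. Finally the Leibniz rule and \eqref{kms} give
$$(b^\s\theta)(a_0,a_1,a_2)=-\psi(a_0\p(a_1)a_2)+\psi(\s(a_2)a_0\p(a_1))=0,$$
which completes the proof.
\end{proof}

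Theorem \ref{main} contains \cite[Theorem 5.5]{CPR}. There it is assumed in addition that the kernel projections of $\D$ and $u\D u^*$ have equal trace, and that the two operators have the same truncated eta invariant
$$\eta_\epsilon(\D)=\frac1{\sqrt\pi}\int_\epsilon^\infty\widehat\tau(\D e^{-t\D^2})\,t^{-1/2}dt.$$
We did not need these assumptions, but a second choice of $g$ shows that they always hold.

\begin{cor}
For every modular unitary $u$ and every $k\in\Z$ we have $\widehat\tau(u\Phi_ku^*)=\widehat\tau(\Phi_k)=r$. In particular the kernel projections of $\D$ and $u\D u^*$ have equal trace, and $\eta_\epsilon(u\D u^*)=\eta_\epsilon(\D)=0$ for all $\epsilon>0$.
\end{cor}

\begin{proof}
The projection $u\Phi_ku^*$ is a spectral projection of $u\D u^*$, so lies in $\cm$. Proposition \ref{telescope}, with $g$ the characteristic function of $\{k\}$, gives $\widehat\tau(u\Phi_ku^*-\Phi_k)=\tau_\Delta(u[\Phi_k,u^*])=0$. For both operators the trace in the eta integrand is therefore $r\sum_kke^{-tk^2}=0$.
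\end{proof}

We also recover the numerical values of \cite[Theorem 5.6]{CPR}.

\begin{cor}
For any words $\mu,\nu$ the self-adjoint unitary
$$u=u_{\mu,\nu}=\begin{pmatrix}1-P_\mu&S_\mu S_\nu^*\\ S_\nu S_\mu^*&1-P_\nu\end{pmatrix}\in O_{nc}\otimes M_2(\C)$$
is modular, and
$$sf_{\widehat\tau}(\D,u\D u^*)=(|\mu|-|\nu|)(n^{-|\nu|}-n^{-|\mu|})\in(n-1)\Z[1/n].$$
This number is strictly positive unless $|\mu|=|\nu|$.
\end{cor}

\begin{proof}
With $m=|\mu|-|\nu|$, matrix multiplication gives
$$u\s(u)=\begin{pmatrix}1+(n^{-m}-1)P_\mu&0\\0&1+(n^m-1)P_\nu\end{pmatrix},\qquad
u\,\p(u)=m\begin{pmatrix}-P_\mu&0\\0&P_\nu\end{pmatrix}.$$
The first formula shows that $u$ is modular. By the second and Theorem \ref{main}, the spectral flow is $m(n^{-|\nu|}-n^{-|\mu|})=m(n^m-1)n^{-|\mu|}$, from which the remaining claims follow.
\end{proof}

\section{Concluding Remarks}

\subsection{Homotopy invariance}

Invariance of the spectral flow under modular homotopy was deferred in \cite{CPR} and established in \cite{CNNR}. It can be read off from Lemma \ref{flow}. If $u_t$ is a norm continuous path of modular unitaries, then $u_tPu_t^*\Phi_k$ is a norm continuous path of projections in $\Phi_k\cn\Phi_k$. These projections are unitarily equivalent there, and so have the same trace. Hence every term of
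$$sf_{\widehat\tau}(\D,u_t\D u_t^*)=\sum_k\psi_k(u_tPu_t^*-P)$$
is independent of $t$. The spectral flow is also additive under direct sums and vanishes for $u=1$. Thus $[u]\mapsto\theta(u,u^*)$ is a homomorphism on the modular $K_1$ semigroup of \cite{CPR}.

\subsection{Scope of the argument}

Proposition \ref{telescope} gives $\tau_\Delta(uPu^*-P)=\psi(u[\D,u^*])$ for every unitary in $\A$. The modular condition is needed only to interpret the left side as a spectral flow in $\cm$.

The sum telescopes because $\psi_k|_\A$ does not depend on $k$, and this came from the KMS condition together with $\sum_{w\in W_k}ww^*=1$. For circle actions without full spectral subspaces, such as the one on $SU_q(2)$ studied in \cite{CRT}, such sets $W_k$ do not exist for all $k$. Our argument does not replace the residue formula of \cite{CNNR} in that generality.

\end{document}
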